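\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbQ}{\mathbb Q}

\title{\textbf{Optimal H\"older exponents for boundaries of infinitely-ended hyperbolic groups.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We show that homeomorphisms between the boundaries of the 1-ended factors of two infinitely-ended hyperbolic groups yield a homeomorphism between the boundaries of the groups with the same moduli of continuity, provided that these moduli stay below the bounds imposed by Hausdorff dimension. This gives a necessary and sufficient condition for the existence of a bi-H\"older homeomorphism with any prescribed non-critical exponents. At the critical exponents the same condition works up to a power of the logarithm, and we prove that such a loss is unavoidable.

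\section{Introduction}

A. Martin and J. \'Swi\k{a}tkowski \cite{MS} proved that the topology of the Gromov boundary of an infinitely-ended hyperbolic group depends only on the set of homeomorphism types of the boundaries of its 1-ended factors. Their homeomorphism comes from a back-and-forth enumeration and carries no estimate. Since Gromov boundaries have natural metrics, one may ask how regular such a homeomorphism can be. There are two evident obstructions, namely the factors and the Hausdorff dimension. In this paper we show that, away from the critical exponents, there are no others.

The theorem of \cite{MS} has been extended to other kinds of boundaries \cite{Sw,KS,Zb,CT,To}, to quasi-transitive graphs \cite{Ha}, and to splittings over 2-ended subgroups \cite{CM}. The conclusions of these extensions about boundaries are topological.

The closest metric results that we know are the following two. If the factors are quasi-isometric, then so are the groups, by P. Papasoglu and K. Whyte \cite{PW}, and the boundaries are bi-H\"older homeomorphic with unspecified exponents. This does not apply, for instance, to uniform lattices of the real hyperbolic 4-space and of the complex hyperbolic plane, whose boundaries are nevertheless bi-H\"older homeomorphic. If there are no 1-ended factors, then the boundaries are uniformly disconnected Ahlfors regular Cantor sets. For such sets Q. Wang and L.-F. Xi \cite{WX} showed that all exponents below the critical ones occur.

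\bigskip
To state the results we need some terminology. Let $G$ be an infinitely-ended hyperbolic group. A {\it visual metric} on $\partial G$ is a metric comparable to $\lambda^{-(x|y)}$, where $\lambda>1$ and the Gromov product is taken in any proper geodesic space with a geometric action of $G$. We always scale it to have diameter at most 1. By \cite{Du}, $G$ has a {\it terminal splitting}, that is, a finite graph of groups decomposition with finite edge groups and with finite or 1-ended vertex groups. The limit sets of the 1-ended vertex groups, with the metric restricted from $\partial G$, will be called the {\it factor boundaries} of $G$.

A {\it gauge} is a concave increasing unbounded function $\varphi:[0,\infty)\to[0,\infty)$ with $\varphi(0)=0$. Its {\it slope} is $\lim_{t\to\infty}\varphi(t)/t$. A map $f$ is {\it $\varphi$-continuous} if for some $C$ and all $x\ne y$
$$d(fx,fy)\le C\exp\big(-\varphi(\log(1/d(x,y)))\big).$$
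For $\varphi(t)=\alpha t$ this means that $f$ is $\alpha$-H\"older. We call $f$ {\it $\alpha$-H\"older up to logarithms} if for some $C,p$ and all $x\neq y$
$$d(fx,fy)\le C\,d(x,y)^\alpha\big(\log(e/d(x,y))\big)^p.$$
A homeomorphism $f$ has {\it type $(\varphi,\psi)$} if $f$ is $\varphi$-continuous and $f^{-1}$ is $\psi$-continuous. It has {\it type $(\alpha,\beta)$} if $f$ is $\alpha$-H\"older and $f^{-1}$ is $\beta$-H\"older, and {\it type $(\alpha,\beta)_{\log}$} if this is so up to logarithms.

The factors of $G_1$ and $G_2$ {\it match} with a given type if every factor boundary of $G_1$ is the domain, and every factor boundary of $G_2$ is the range, of a homeomorphism of that type from a factor boundary of $G_1$ onto one of $G_2$. Multiplicities play no role.

\begin{thm}\label{Thm1}
For $i=1,2$, let $G_i$ be an infinitely-ended hyperbolic group, and equip $\partial G_i$ with a visual metric of Hausdorff dimension $Q_i$.
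\begin{enumerate}
\item[(1)] Let $\varphi$ and $\psi$ be gauges with slopes less than $Q_1/Q_2$ and $Q_2/Q_1$, respectively. If the factors match with type $(\varphi,\psi)$, then there is a homeomorphism $\partial G_1\to\partial G_2$ of type $(\varphi,\psi)$.
\item[(2)] Let $0<\alpha\le Q_1/Q_2$ and $0<\beta\le Q_2/Q_1$. If the factors match with type $(\alpha,\beta)_{\log}$, then there is a homeomorphism $\partial G_1\to\partial G_2$ of type $(\alpha,\beta)_{\log}$.
\end{enumerate}
\end{thm}

Every homeomorphism of compact metric spaces has type $(\varphi,\varphi)$ for some gauge of slope 0. Hence part (1) contains the main theorem of \cite{MS}; see Remark \ref{recover}. The converse of Theorem \ref{Thm1} is easy.

\begin{thm}\label{Thm2}
With the notation of Theorem \ref{Thm1}, suppose that there is a homeomorphism $\partial G_1\to\partial G_2$ of one of the above types, with arbitrary gauges or exponents. Then the factors match with the same type. If the type is $(\alpha,\beta)$ or $(\alpha,\beta)_{\log}$, then also $\alpha\le Q_1/Q_2$ and $\beta\le Q_2/Q_1$.
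\end{thm}

Denote by $\alpha(Z,Z')$ the supremum of the exponents of H\"older homeomorphisms $Z\to Z'$, with no condition on the inverse. Put $\alpha(Z,Z')=0$ if there are none.

\begin{cor}\label{Cor}
With the notation of Theorem \ref{Thm1}, the following hold.
\begin{enumerate}
\item[(1)] Let $\alpha\ne Q_1/Q_2$ and $\beta\ne Q_2/Q_1$. A homeomorphism $\partial G_1\to\partial G_2$ of type $(\alpha,\beta)$ exists iff $\alpha<Q_1/Q_2$, $\beta<Q_2/Q_1$ and the factors match with type $(\alpha,\beta)$.
\item[(2)] The spaces $\partial G_1$ and $\partial G_2$ are bi-H\"older homeomorphic iff their factor boundaries represent the same set of bi-H\"older classes.
\item[(3)] With $Z$ and $Z'$ running through the factor boundaries of $G_1$ and $G_2$, and with the conventions $\min\emptyset=\infty$ and $\max\emptyset=0$, we have
$$\alpha(\partial G_1,\partial G_2)=\min\Big\{\frac{Q_1}{Q_2},\ \min_Z\max_{Z'}\alpha(Z,Z'),\ \min_{Z'}\max_Z\alpha(Z,Z')\Big\}.$$
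\end{enumerate}
\end{cor}

One would like Theorem \ref{Thm1}(1) to hold at the critical exponents too. This fails, for every choice of a 1-ended factor, and the failure is of exactly the kind allowed in Theorem \ref{Thm1}(2).

\begin{thm}\label{Thm3}
Let $A$ be a 1-ended hyperbolic group and let $G=A*F_2$. There are visual metrics $d,d'$ on $\partial G$, of equal Hausdorff dimension and bi-Lipschitz equivalent on $\partial A$, and a number $p>0$, such that no surjection $f:\partial G\to\partial G$ satisfies an estimate
$$d'(fx,fy)\le C\,d(x,y)\big(\log(e/d(x,y))\big)^p.$$
\end{thm}

Comparing the pairs $(d,d)$ and $(d,d')$, we see that dimension and factors do not decide whether a critical exponent is attained exactly. We do not determine for which pairs of boundaries it is attained, and we do not optimize the power of the logarithm.

\bigskip
In Section 2 we describe the boundary by a nested family of clopen sets. In Section 3 we reduce Theorem \ref{Thm1} to a statement about subdividing pairs of clopen sets, which is proved in Section 4. Section 5 completes the proof of Theorem \ref{Thm1}. Theorem \ref{Thm2} and Corollary \ref{Cor} are proved in Section 6, and Theorem \ref{Thm3} in Section 7.

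\section{Geometric model for the boundary.}

\subsection{Cells and cores.}

\noindent\textbf{Depth.} Let $G$ be an infinitely-ended hyperbolic group acting geometrically on a proper geodesic space $M$ with base point $o$. Let $X=\partial G$ carry an associated visual metric $d$ of Hausdorff dimension $Q$. By Coornaert \cite{Co}, we have $0<Q<\infty$, and there is a probability measure $\mu$ on $X$ giving mass comparable to $r^Q$ to every ball of radius $r\le1$. It is convenient to use logarithmic notation. Put
$$\ell(x,y)=-Q\log d(x,y),\qquad B(x,t)=\{y:\ell(x,y)>t\},\qquad |E|=-\log\mu(E).$$
We call $|E|$ the {\it depth} of a set $E$. Then $\ell(x,y)=\delta\,(x|y)_o+O(1)$ with $\delta=Q\log\lambda$. For some constant $c\ge1$ we have
\begin{equation}\label{basic}
\ell(x,z)\ge\min\{\ell(x,y),\ell(y,z)\}-c,\qquad \big|\,|B(x,t)|-t\,\big|\le c\quad(t\ge0).
\end{equation}

\noindent\textbf{Cells.} The next proposition is a metric version of the description of the boundary in \cite{MS}.

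\begin{prop}\label{cells}
There is a family of nonempty clopen subsets of $X$, called {\rm cells}, which includes $X$, such that any two cells are nested or disjoint and only finitely many have depth below any given bound. Call the maximal cells properly contained in a cell $K$ its {\rm children}, and call the complement $C_K$ of their union in $K$ the {\rm core} of $K$. For $c$ large enough the following hold.
\begin{enumerate}
\item[(c$_1$)] If $x\in K$, then $B(x,|K|+c)\subset K\subset B(x,|K|-c)$.
\item[(c$_2$)] Every child $K'$ of $K$ satisfies $|K'|\ge|K|+1/c$. If $|K'|>|K|+c$, then $K'\subset B(\xi,|K'|-c)$ for some $\xi\in C_K$.
\item[(c$_3$)] If $\xi\in C_K$ and $t\ge|K|$, then $B(\xi,t)$ contains a child of $K$ with depth in $[t,t+c]$.
\item[(c$_4$)] Every nonempty core has the form $C_K=gZ$, where $Z$ is a factor boundary, $g\in G$, and $\big|\ell(gx,gy)-\ell(x,y)-|K|\big|\le c$ for all distinct $x,y\in Z$. We then say that $K$ is {\rm modelled on} $Z$. Every factor boundary is a core.
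\item[(c$_5$)] Every ball $B(x,t)$ with $t\ge0$ contains a cell with depth in $[t,t+c]$. This cell can be chosen to be modelled on any prescribed factor boundary.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cT$ be the Bass-Serre tree of the terminal splitting. We pass to the minimal invariant subtree, which contains all vertices with infinite stabilizer. Then every edge cuts $\cT$ into two unbounded parts. Fix a vertex $v_0$. For an oriented edge $e$, let $G(e)$ be the set of all $g\in G$ such that $gv_0$ lies in the part into which $e$ points, and let $K_e\ne\emptyset$ be the limit set of $G(e)o$. Edge stabilizers are finite, so only finitely many edges of a Cayley graph join $G(e)$ to its complement $G(\bar e)$. Thus $K_e$ and $K_{\bar e}$ form a clopen partition of $X$.

Write each oriented edge as $e=ge_i$, with $e_i$ in a fixed finite set of orbit representatives, and put $p_e=go$. Since $K_e\cap K_{\bar e}=\emptyset$, we have
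\begin{equation}\label{bottleneck}
(x|y)_{p_e}=O(1)\qquad\text{for } x\in G(e)o\cup K_e,\quad y\in G(\bar e)o\cup K_{\bar e}.
\end{equation}
The bound is uniform in $e$ by equivariance.

The cells are $X$ and the sets $K_e$ with $e$ pointing away from $v_0$. For such $e$ we may take $y=o$ in \eqref{bottleneck}. Hence for $x,x'\in K_e$ and $y\notin K_e$
$$(x|x')_o=d_M(o,p_e)+(x|x')_{p_e}+O(1),\qquad (x|y)_o\le d_M(o,p_e)+O(1).$$
Together with \eqref{basic}, this gives $|K_e|=\delta\, d_M(o,p_e)+O(1)$, the finiteness assertion, and (c$_1$). It also shows the following. If $e=ge'$ and both edges point away from $v_0$, then $g$ carries the cells in $K_{e'}$ onto those in $K_e$, and it adds $|K_e|-|K_{e'}|+O(1)$ to the values of $\ell$ on $K_{e'}$ and to the depths of these cells. So there are finitely many {\it model} cells, and it is enough to check (c$_2$)--(c$_4$) for each of them, with constants depending on the cell.

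Let $K$ be a cell, and let $v$ be the terminal vertex of the last edge $e$ with $K_e=K$. If $K=X$, let $v=v_0$. The children of $K$ are the sets $K_{e'}$ for the edges $e'$ issuing from $v$ away from $v_0$. There are at least two of them. So the complement in $K$ of any child contains a cell of depth $|K|+O(1)$, which gives the first part of (c$_2$). If the stabilizer $G_v$ is finite, then there are finitely many children, the core is empty, and nothing else has to be checked.

Suppose that $G_v$ is 1-ended. It is quasiconvex \cite[Proposition 1.2]{Bo}, and its limit set $\Lambda$ is a translate of a factor boundary. The set of the points $p_{e'}$ is at finite Hausdorff distance from $G_vo$, and hence from the union of the rays $[o,\xi)$ with $\xi\in\Lambda$. If $p_{e'}$ is within bounded distance of the point at distance $r$ from $o$ on $[o,\xi)$, then by \eqref{bottleneck}
$$|K_{e'}|=\delta r+O(1),\qquad K_{e'}\subset B(\xi,\delta r-O(1)).$$
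This gives (c$_2$) and (c$_3$) once we know that $C_K=\Lambda$. It also gives (c$_4$), since each element of $G$ is bi-Lipschitz on $X$.

By the last display, every point of $\Lambda$ is a limit of distinct children. The children are open and disjoint, so $\Lambda\subset C_K$. Conversely, a point of $C_K$ is the limit of a sequence $g_no$ in which either $g_nv_0=v$ for all $n$, or $g_n\in G(e'_n)$ for distinct edges $e_n'$ as above. In the first case the $g_n$ lie in one coset $G_vg_1$. In the second case $(g_no|p_{e'_n})_o\to\infty$ by \eqref{bottleneck}. In both cases the limit lies in $\Lambda$.

It remains to prove (c$_5$). Let $K$ be the smallest cell containing $x$ with $|K|\le t+2c$. If $|K|\ge t+c$, then $K\subset B(x,t)$. Otherwise (c$_2$) gives $\xi\in C_K$ with $\ell(x,\xi)>t+c$, and by (c$_3$) the ball $B(\xi,t+c)\subset B(x,t)$ contains a cell of depth at most $t+2c$. Finally, an unbounded half of $\cT$ meets every orbit of vertices. Hence each model cell contains cells modelled on all the factor boundaries, and so every cell $K$ contains such cells of depth $|K|+O(1)$. Enlarging $c$, we get (c$_5$).
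\end{proof}

\noindent\textbf{Colours.} Let $Z_1,\dots,Z_k$ be a list of all the factor boundaries, possibly with repetitions. We give each cell with nonempty core a {\it colour} $j$ such that the cell is modelled on $Z_j$. If a factor boundary occurs several times in the list, we use its colours cyclically on consecutive intervals of depths of length $c+1$. After enlarging $c$, condition (c$_5$) holds for cells of any prescribed colour.

\subsection{Counting cells.}

In this subsection all implicit constants depend only on $c$. For $t\ge0$, let $\cB_t$ be the finite algebra of sets generated by the cells of depth at most $t$. Its atoms are the nonempty sets of the form
$$K(t)=K\setminus\bigcup\{K':K'\text{ is a child of }K\text{ and }|K'|\le t\},\qquad |K|\le t.$$
A set $E\in\cB_t$ either contains or misses each core, and likewise each cell of depth greater than $t$. By (c$_1$),
\begin{equation}\label{sep}
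B(x,t+c)\subset E\qquad\text{whenever }x\in E\in\cB_t.
\end{equation}

\begin{lem}\label{count}
{\rm(1)} A measurable set $E$ contains $\lesssim\mu(E)e^t$ cells of depth at most $t$.

{\rm(2)} If $E\in\cB_t$ and $t'\ge t+c$, then $E$ contains $\gtrsim\mu(E)e^{t'}$ pairwise disjoint cells with depths in $[t',t'+c]$. They can be chosen of any prescribed colour.
\end{lem}

\begin{proof}
By (c$_2$), the cells with depth in $[i,i+1]$ have bounded overlap, so $E$ contains $\lesssim\mu(E)e^i$ of them. Summing over $i$ gives (1). For (2), take a maximal disjoint family of balls $B(x,t')$ with $x\in E$. These balls lie in $E$, and the balls $B(x,t'-c)$ with the same centres cover $E$. Now apply (c$_5$).
\end{proof}

Put $\cN_t(F)=\bigcup_{\xi\in F}B(\xi,t)$. The next lemma is the standard decay estimate for porous sets (compare \cite[Chapter 5]{DS}).

\begin{lem}\label{porous}
There is $\gamma\in(0,1]$ with the following property. If $F$ is contained in the union of the cores of the cells of depth at most $t$, then
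$$\mu(\cN_{t+D}(F))\lesssim e^{-\gamma D}\mu(\cN_t(F))\qquad\text{for all }D\ge0.$$
In particular, $\mu(K(t))\lesssim e^{-|K|-\gamma(t-|K|)}$ whenever $|K|\le t$.
\end{lem}

\begin{proof}
Let $t'\ge t$, and take a maximal disjoint family of balls $B(\xi,t')$ with $\xi\in F$. If it has $n$ members, then $\mu(\cN_{t'}(F))\lesssim ne^{-t'}$. Each member contains a cell with depth in $[t'+1,t'+1+c]$. A cell that meets $C_K$ contains $K$, so these $n$ cells miss $F$. By (c$_1$) they miss $\cN_{t'+1+2c}(F)$. Thus increasing $t'$ by $1+2c$ removes a definite fraction of the measure of $\cN_{t'}(F)$, and the first assertion follows by iteration. The second is trivial for $t\le|K|+c$. For larger $t$ we have $K(t)\subset\cN_{t-c}(C_K)$ by (c$_2$), while $\mu(\cN_{|K|}(C_K))\lesssim e^{-|K|}$.
\end{proof}

\section{Admissible pairs.}

The homeomorphism of \cite{MS} is induced by an isomorphism of Bass-Serre trees. In such a construction a bounded loss at each vertex accumulates along the branches, and this spoils the exponents. We will instead match clopen sets whose measures are under control.

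\medskip
\noindent\textbf{Normalization.} Assume the hypotheses of Theorem \ref{Thm1}, and put $X=\partial G_1$ and $Y=\partial G_2$. Choose homeomorphisms $f_j:Z_j\to Z_j'$ of the given type, $j=1,\dots,k$, such that the $Z_j$ and the $Z'_j$ list all the factor boundaries of $G_1$ and of $G_2$. We allow $k=0$. Colour the cells accordingly. We use the symbols $\ell$, $\mu$, $|\cdot|$, $\cB_t$ and the same constants $c,\gamma$ in both spaces.

To express the estimates through $\ell$, replace $\varphi(t)$ by $Q_2\varphi(t/Q_1)$ and $\psi(t)$ by $Q_1\psi(t/Q_2)$. There are two cases, corresponding to the two parts of the theorem. In each we define an error function $u$, which depends on a large parameter $t_0\geq3$.

\begin{itemize}
\item {\it Case 1.} Both slopes are now less than some $\theta<1$. We replace $\varphi(t)$ by $\min\{\varphi(t),\theta t\}$, which changes it by a bounded amount, and do the same for $\psi$. Both gauges are then $\theta$-Lipschitz. We put $u(t)=3\log t_0$.
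\item {\it Case 2.} Both gauges are now linear, with slopes at most $\theta=1$. We put $u(t)=3\log(t_0+t)$.
\end{itemize}
In both cases $\varphi$ and $\psi$ are subadditive 1-Lipschitz bijections of $[0,\infty)$. A homeomorphism $f$ has the required type iff for some $C$ and all $x\ne y$
\begin{equation}\label{goal}
\ell(fx,fy)\ge\varphi(\ell(x,y))-Cu(\ell(x,y)),
\end{equation}
and the same holds for $f^{-1}$ and $\psi$. For the maps $f_j$ we can choose $C$ independently of $t_0$. We measure the compatibility of two depths by
$$\Delta(s,s')=\max\{\varphi(s)-s',\ \psi(s')-s\}.$$

\noindent\textbf{Constants.} We refer to $c$, $\varphi$, $\psi$ and the maps $f_j$ as the {\it data}. We will choose a constant $\Delta_0$ depending only on $c$, then a constant $b$ depending only on the data, and finally $t_0$. {\it In Sections 3 and 4 the constants implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the data. They do not depend on $b$, on $t_0$, or on the sets considered.} Given any constant $C$, which may depend on $b$, the following hold for $t_0$ large enough.
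\begin{itemize}
\item[(u$_1$)] $u\ge C$.
\item[(u$_2$)] The functions $\varphi-Cu$ and $\psi-Cu$ are nondecreasing, and $t-Cu(t)$ has derivative at least $1/2$.
\item[(u$_3$)] $u(t')=u(t)+O(1)$ whenever $|t'-t|\le Cu(t)$ or $\Delta(t,t')\le C$.
\end{itemize}
We use these for finitely many values of $C$, often without comment.

For estimates in which the constant does not matter, we write $r\succeq r'$ if $r\ge r'-Cu(r')$. Here $C$ may depend on the data, on $b$ and on $t_0$, but on nothing else; $r\succeq\infty$ means $r=\infty$. This relation is transitive, because $t-Cu(t)$ is nondecreasing up to a bounded error. It is implied by $r\ge r'-Cu(r)$. Since $u(t)\le u(\varphi(t))+O(1)$, the relation $r\succeq r'$ implies $\varphi(r)\succeq\varphi(r')$, and \eqref{goal} is equivalent to $\ell(fx,fy)\succeq\varphi(\ell(x,y))$. The same remarks apply to $\psi$.

\medskip
\noindent\textbf{Pieces.} A subset $U$ of $X$ or $Y$, of finite depth $s$, is a {\it piece} if
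\begin{itemize}
\item[(p$_1$)] $\ell(x,y)\ge s-2u(s)$ for all $x,y\in U$, and $U$ contains a cell of depth at most $s+2u(s)$;
\item[(p$_2$)] $U\in\cB_{s+bu(s)}$.
\end{itemize}
A pair of pieces $U\subset X$ and $V\subset Y$ is {\it admissible of level $n$} if
$$|U|\ge n,\qquad |V|\ge n,\qquad \Delta(|U|,|V|)\le\Delta_0+\sum_{i=1}^n i^{-2}.$$
For example, $(X,Y)$ is admissible of level 0.

\begin{prop}\label{subdivision}
For suitable $\Delta_0$, $b$ and $t_0$ the following holds. Let $(U,V)$ be admissible of level $n$. Then there are a homeomorphism $h:F\to F'$ between possibly empty compact sets $F\subset U$ and $F'\subset V$, and admissible pairs $(P_i,P_i')$ of level $n+1$, such that:
\begin{enumerate}
\item[(1)] the sets $P_i$ partition $U\setminus F$, and the sets $P'_i$ partition $V\setminus F'$;
\item[(2)] if $(x_1,y_1)$ and $(x_2,y_2)$ lie in the union of the graph of $h$ and the products $P_i\times P_i'$, but not in the same product, then
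$$\ell(y_1,y_2)\succeq\varphi(\ell(x_1,x_2))\qquad\text{and}\qquad\ell(x_1,x_2)\succeq\psi(\ell(y_1,y_2)).$$
\end{enumerate}
\end{prop}

\section{Subdivision of an admissible pair.}

In this section we prove Proposition \ref{subdivision}. We first match the large cores of $U$ and $V$. Then we match the small cells that accumulate on these cores, in a way that resets $\Delta$. The rest of $U$ and of $V$ is cut into parts of almost equal measure. The construction is symmetric, and we usually describe it only on the side of $U$.

Put $s=|U|$ and $s'=|V|$. The letter $u$ without an argument denotes $u(s)$, so that $u(s')=u+O(1)$. Put
$$L=(b+3)u,\qquad\tau=s+L,\qquad\tau'=s'+L.$$
Then $U\in\cB_{\tau-u}$ and $V\in\cB_{\tau'-u}$. We record that, for a fixed constant $C$,
\begin{equation}\label{coarse}
x_1,x_2\in U,\quad y_1,y_2\in V,\quad\ell(x_1,x_2)\le s+Cu\quad\Longrightarrow\quad\ell(y_1,y_2)\succeq\varphi(\ell(x_1,x_2)).
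\end{equation}
Indeed, $\ell(y_1,y_2)\succeq s'\succeq\varphi(s)$ and $s\succeq\ell(x_1,x_2)$.

\subsection{Matching the large cores.}

Fix a colour $j$. List the cells of this colour whose cores lie in $U$ as $K_1,K_2,\dots$, in order of nondecreasing depth. Let $n(t)$ be the number of those with depth at most $t$.

By (c$_4$), the core of $K_i$ contains two points with $\ell\le|K_i|+O(1)$. Hence (p$_1$) gives $|K_i|\ge s-2u-O(1)$, and all the $K_i$ lie in one ball of measure $\lesssim e^{2u-s}$. Apply Lemma \ref{count}(1) to this ball, and Lemma \ref{count}(2) to the cell provided by (p$_1$). We get $n(t)\lesssim e^{t-s+2u}$ for all $t$, and $n(t)\gtrsim e^{t-s-2u}$ for $t\ge s+2u+2c$. Thus
\begin{equation}\label{rank}
|K_i|=s+\log i+O(u).
\end{equation}

Near the depth $\tau$ there is a sharper estimate. The cells $K_i$ of depth greater than $s+bu$ lie in $U$, so $n(t)\lesssim e^{(b+2)u}+e^{t-s}$. Lemma \ref{count}(2), applied to $U$, gives $n(t+c)\gtrsim e^{t-s}$ for $t\ge\tau$. Put $N=\lceil e^L\rceil$. It follows that $n(\tau-c_0)<N\le n(\tau+c_0)$ for some $c_0=O(1)$. The same holds, with $s'$ and $\tau'$, for the corresponding list $K_1',K_2',\dots$ in $V$, because $(b+2)u(s')\le L-u/2$.

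For each colour we {\it select} the cells $K_1,\dots,K_N$ and $K'_1,\dots,K'_N$. We have shown:
\begin{equation}\label{selected}
\begin{array}{l}
\text{the cells selected for $U$ have depth at most $\tau+c_0$, and they include}\\
\text{all cells of depth at most $\tau-c_0$ with a nonempty core in $U$.}
\end{array}
\end{equation}
Let $F\subset U$ and $F'\subset V$ be the unions of the cores of the selected cells. Write $C_{K_i}=gZ_j$ and $C_{K_i'}=g'Z_j'$ as in (c$_4$), and put $h=g'f_jg^{-1}$ on $C_{K_i}$. This defines a homeomorphism $h:F\to F'$.

\begin{lem}\label{coremap}
There is $m>0$, depending only on the data, such that
$$\ell(hx,hy)\ge\varphi(\ell(x,y))-mu(\ell(x,y))$$
for distinct points $x,y$ of the same selected core. For arbitrary $x,y\in F$ we have $\ell(hx,hy)\succeq\varphi(\ell(x,y))$. The same holds for $h^{-1}$ and $\psi$.
\end{lem}

\begin{proof}
Let $x,y\in C_{K_i}$, and put $\sigma=|K_i|$ and $\sigma'=|K_i'|$. By \eqref{rank}, $\sigma'-s'=\sigma-s+O(u)$ and $\sigma-s\ge-O(u)$. Since $\varphi$ is 1-Lipschitz and $\varphi(s)\le s'+O(1)$, we get $\varphi(\sigma)\le\sigma'+O(u)$. Put $r=\ell(g^{-1}x,g^{-1}y)$. Then $\ell(x,y)=\sigma+r+O(1)$, and
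$$\ell(hx,hy)\ge\sigma'+\varphi(r)-O(u(r))\ge\varphi(\sigma+r)-O(u+u(r))$$
by subadditivity. Both $u$ and $u(r)$ are at most $u(\ell(x,y))+O(1)$, which proves the first assertion. Points of different selected cores are separated by a selected cell. They therefore satisfy $\ell(x,y)\le\tau+O(1)$, and \eqref{coarse} applies.
\end{proof}

\subsection{Matching the cells near the cores.}

Put
$$\kappa=(m+1)/\gamma,\qquad\omega=\kappa+m+2+2/\gamma,\qquad T=\tau+\omega u,\qquad T'=\tau'+\omega u.$$
A {\it satellite} in $U$ is a child, of depth greater than $\tau+c_0+c$, of a selected cell. It is {\it deep} if its depth is greater than $T$. Satellites in $V$ are defined in the same way, using $\tau'$ and $T'$.

By (c$_2$), each satellite $W$ has an {\it anchor} $\xi_W$ in the core of its parent, such that $W\subset B(\xi_W,|W|-c)$. Hence $W\subset U$, by \eqref{sep}. A satellite contains no selected cell. Therefore the satellites are pairwise disjoint, and they are disjoint from $F$.

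Let $W$ be a deep satellite in $U$, with parent $K$, and let $K'$ be the selected cell with $h(C_K)=C_{K'}$. Put
$$t_W=\psi^{-1}(|W|),\qquad \hat t_W=t_W-\kappa u(t_W).$$
We have $\psi(t_W)-\psi(s')\ge|W|-s-O(1)>0$. Since $\psi$ is 1-Lipschitz, this gives $t_W\ge T'-O(1)$, and hence
\begin{equation}\label{hostdepth}
\hat t_W\ge\tau'+(\omega-\kappa)u-O(1).
\end{equation}
By (c$_3$) we can choose a child $H$ of $K'$ such that
$$H\subset B(h\xi_W,\hat t_W),\qquad \hat t_W\le|H|\le\hat t_W+c.$$
It is a satellite in $V$. We call $H$ the {\it host} of $W$, and $W$ a {\it guest} of $H$.

\begin{lem}\label{hosts}
A host $H$ has finitely many guests. It contains pairwise disjoint cells $W^*$, one for each guest $W$, with $\big||W^*|-t_W\big|\le3c$. It also contains a cell which is disjoint from all the $W^*$ and whose depth exceeds $|H|$ by at most a constant depending only on $c$.
\end{lem}

\begin{proof}
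All guests of $H$ have the same parent $K$. Fix one guest $W_0$ and put $t=t_{W_0}$. By (u$_2$), every guest $W$ satisfies $|t_W-t|\le2c$, and so $|W|=|W_0|+O(1)$. Moreover, $\ell(h\xi_W,h\xi_{W_0})\ge t-\kappa u(t)-O(1)$. Lemma \ref{coremap} for $h^{-1}$, together with (u$_2$), gives
$$\ell(\xi_W,\xi_{W_0})\ge r,\qquad\text{where}\quad r=|W_0|-(\kappa+m)u(t)-O(1).$$
Since $\Delta(|W_0|,t)\le0$, we have $u(t)=u(|W_0|)+O(1)$. Therefore
$$r\ge T-(\kappa+m)u-O(1)\ge\tau+c_0\ge|K|.$$

Let $E\subset C_K$ be the set of anchors of the guests. Then $\mu(\cN_r(E))\lesssim e^{-r}$. The guests are disjoint, have measure $\asymp e^{-|W_0|}$, and lie in $\cN_{|W_0|-O(1)}(E)$. By Lemma \ref{porous}, their number is
$$\lesssim e^{(1-\gamma)(\kappa+m)u(t)}\le e^{(\kappa-1)u(t)}.$$

By Lemma \ref{count}(2), $H$ contains two disjoint cells whose depths exceed $|H|$ by at most a constant depending only on $c$. We keep the first one. By the same lemma, the second contains $\gtrsim e^{\kappa u(t)}$ disjoint cells with depths in $[t,t+c]$. By (u$_1$), this is more than the number of guests.
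\end{proof}

We call $W^*$ the {\it partner} of $W$. In the same way, using $\varphi$ and $h^{-1}$, we give each deep satellite in $V$ a host and a partner in $U$. Note that a partner lying in a host $H$ has depth at most $|H|+\kappa u(|H|)+O(1)$.

For a deep satellite $W$, in $U$ or in $V$, let $W^\circ$ be $W$ with all the partners lying in it removed. The {\it outer pairs} are
$$(W^\circ,W^*)\ \text{ for deep } W\subset U,\qquad\qquad(W^*,W^\circ)\ \text{ for deep } W\subset V.$$
By Lemma \ref{hosts}, the differences $|W^\circ|-|W|$ and $|W^*|-t_W$ are bounded in terms of $c$ alone, and both $W^\circ$ and $W^*$ satisfy (p$_1$). They satisfy (p$_2$) provided that $b\ge\kappa+1$. For $W\subset U$ we have $\psi(t_W)=|W|$ and $\varphi(|W|)\le|W|\le t_W$, and symmetrically for $W\subset V$. Hence the value of $\Delta$ on every outer pair is bounded by a constant depending only on $c$. We take this constant as $\Delta_0\geq0$. The two depths in an outer pair exceed $\tau$ and $\tau'$, so the outer pairs are admissible of level $n+1$.

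\subsection{Cutting the remainder.}

Let $U_0$ be obtained from $U$ by removing $F$, the deep satellites and the partners. Define $V_0\subset V$ similarly. The first components of the outer pairs partition $U\setminus(F\cup U_0)$, and the second components partition $V\setminus(F'\cup V_0)$. Put
$$\omega'=\omega+\kappa+1+3/\gamma,\qquad t_*=\tau+\omega'u,\qquad J=\lceil e^{L+u}\rceil.$$

\begin{lem}\label{cut}
The set $U_0$ can be partitioned into $J$ sets belonging to $\cB_{t_*}$, each of which satisfies {\rm(p$_1$)} and has depth $s+\log J+O(e^{-u})$. The same holds for $V_0$, with $s'$ and $\tau'$ in place of $s$ and $\tau$.
\end{lem}

\begin{proof}
The union of $F$ and the deep satellites is the union of the atoms $K(T)$ over the selected cells $K$. The partners outside this union lie in hosts of depth at most $T$, so they have depth at most $T+(\kappa+1)u$. Thus $U_0\in\cB_{t_*}$. By \eqref{hostdepth}, applied to the hosts in $U$,
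\begin{equation}\label{thin}
U\setminus U_0\subset\cN_{\tau+(\omega-\kappa-1)u}(F).
\end{equation}
Since $\cN_{\tau+c_0}(F)\subset U$, Lemma \ref{porous} gives $\mu(U_0)=\mu(U)(1+O(e^{-u}))$.

Let $K(t_*)$ be an atom contained in $U_0$. We claim that $|K|>\tau-c_0$. If $C_K\ne\emptyset$, this follows from \eqref{selected}, as $K$ is not selected. Otherwise $K$ has a child of depth greater than $t_*$, and $|K|\ge t_*-c$ by (c$_2$). Consequently $\ell\ge\tau-O(1)$ on each such atom, and by Lemma \ref{porous} its measure is at most $e^{-\tau-2u}$.

Take a maximal disjoint family of balls $B(z_i,\tau)$ with $z_i\in U$. They lie in $U$, and the balls $B(z_i,\tau-c)$ cover $U$. In $B(z_i,\tau)$ choose a cell $S_i$ with depth in $[\tau+c_0+1,\tau+c_0+1+c]$. This cell misses $F$, so $S_i\subset U_0$ by (c$_1$) and \eqref{thin}. Distribute the atoms of $U_0$ among sets $R_i$ in such a way that $S_i\subset R_i$ and every atom of $R_i$ meets $B(z_i,\tau-c)$. Then $\ell\ge\tau-O(1)$ on $R_i$, and $\mu(R_i)\asymp e^{-\tau}$.

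The numbers $J\mu(R_i)/\mu(U_0)$ are comparable to $e^u$, and their sum is $J$. Round them up or down to integers $J_i$ with sum $J$. By Lemma \ref{count}(2), $S_i$ contains $\gtrsim e^{2u}$ disjoint cells with depths in $[\tau+2u,\tau+2u+c]$. Start with $J_i$ of these cells, and add the remaining atoms of $R_i$ one at a time, always to a set of currently least measure. The measures of the resulting $J_i$ sets differ by at most $e^{-\tau-2u}$. So each of these measures equals
$$\frac{\mu(R_i)}{J_i}+O(e^{-\tau-2u})=\frac{\mu(U)}{J}\big(1+O(e^{-u})\big).$$
In particular each set has depth $\tau+u+O(1)$. It lies in $R_i$ and contains its initial cell, so it satisfies (p$_1$).
\end{proof}

We now set $b=\omega'+1$. This is legitimate, since $\omega'$ depends only on the data. Then $b\ge\kappa+1$, and the sets given by Lemma \ref{cut} satisfy (p$_2$). Pair the $J$ parts of $U_0$ with the $J$ parts of $V_0$ in any way, and call these the {\it inner pairs}. As $\varphi$ and $\psi$ are $\theta$-Lipschitz, the value of $\Delta$ on an inner pair is at most
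$$\Delta(s,s')-(1-\theta)\log J+O(e^{-u}).$$
In Case 1 this is at most $\Delta(s,s')$. In Case 2 we have $e^{-u}\le(t_0+n)^{-3}$, so it is at most $\Delta(s,s')+(n+1)^{-2}$ when $t_0$ is large. Thus the inner pairs are admissible of level $n+1$. The outer and the inner pairs together satisfy assertion (1) of Proposition \ref{subdivision}.

\subsection{The distance estimates.}

By symmetry it is enough to prove the first estimate in assertion (2). Put $r=\ell(x_1,x_2)$, which we may assume to be finite. If $r\le t_*+c$, we use \eqref{coarse}. Otherwise, by \eqref{sep}, neither of the points $(x_i,y_i)$ belongs to the product of an inner pair. We claim that for $i=1,2$ there is $\xi_i\in F$ with
\begin{equation}\label{anchor}
\ell(x_i,\xi_i)\succeq r,\qquad\ell(y_i,h\xi_i)\succeq\varphi(r).
\end{equation}

If $x_i\in F$, take $\xi_i=x_i$. Otherwise $(x_i,y_i)\in P\times P'$ for the outer pair $(P,P')$ associated to a deep satellite $W$. Take $\xi_i=\xi_W$ if $W\subset U$, and $\xi_i=h^{-1}\xi_W$ if $W\subset V$. The choice of anchors and hosts gives $\ell(x_i,\xi_i)\succeq|P|$ and $\ell(y_i,h\xi_i)\succeq|P'|$. Exactly one of $x_1,x_2$ lies in $P$, so (p$_2$) and \eqref{sep} give $|P|\succeq r$. Finally, $|P'|\ge\varphi(|P|)-\Delta_0$, so $|P'|\succeq\varphi(r)$. This proves \eqref{anchor}.

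By \eqref{anchor} and \eqref{basic} we have $\ell(\xi_1,\xi_2)\succeq r$. Lemma \ref{coremap} then gives $\ell(h\xi_1,h\xi_2)\succeq\varphi(r)$. Using \eqref{anchor} and \eqref{basic} again, we get $\ell(y_1,y_2)\succeq\varphi(r)$. This completes the proof of Proposition \ref{subdivision}.\qed

\section{The proof of Theorem \ref{Thm1}.}

Apply Proposition \ref{subdivision} to the pair $(X,Y)$, then to all the resulting pairs, and so on. By (p$_1$), the diameters of the pieces of level $n$ tend to 0 uniformly as $n\to\infty$.

Let $x\in X$. If $x$ belongs to the set $F$ of some pair, then this pair is unique, and we put $f(x)=h(x)$. Otherwise there is a unique nested sequence of pairs $(U_n,V_n)$, one of each level, with $x\in U_n$ for all $n$. In this case we let $f(x)$ be the unique point of $\bigcap_n V_n$. The symmetric construction gives the inverse of $f$. Thus $f$ is a bijection, and $f(U)=V$ for every pair $(U,V)$ that occurs.

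Given distinct $x_1,x_2\in X$, consider the pair $(U,V)$ of highest level with $x_1,x_2\in U$. Assertion (2) of Proposition \ref{subdivision} applies to the points $(x_i,fx_i)$, and its constants do not depend on the pair. This gives \eqref{goal} and its analogue for $f^{-1}$. Hence $f$ is a homeomorphism of the required type.\qed

\section{Necessary and sufficient conditions.}

\begin{lem}\label{components}
The connected components of $\partial G$ with more than one point are exactly the nonempty cores.
\end{lem}

\begin{proof}
The boundary of a 1-ended hyperbolic group is connected and has more than one point, so the same is true of each nonempty core. Such a core $C_K$ is the intersection of the clopen sets $K(t)$, and hence it is a component. A point lying in no core lies in infinitely many cells, whose diameters tend to 0. Such a point is a component by itself.
\end{proof}

\noindent{\bf Proof of Theorem \ref{Thm2}.}
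A homeomorphism maps components onto components. By Lemma \ref{components} and (c$_4$), it therefore maps each factor boundary of $G_1$ onto a translate of a factor boundary of $G_2$, and its inverse has the analogous property. Group elements act by bi-Lipschitz maps. Composition with such maps preserves each of our types, since gauges are subadditive. So the factors match.

A surjection which is $\alpha$-H\"older up to logarithms is $\alpha'$-H\"older for all $\alpha'<\alpha$, and this forces $Q_2\le Q_1/\alpha$. In the same way $Q_1\le Q_2/\beta$.\qed

\begin{lem}\label{slow}
Given finitely many continuous maps between compact metric spaces of diameter at most 1, there is a gauge $\varphi$ of slope 0 for which all of them are $\varphi$-continuous.
\end{lem}

\begin{proof}
Choose $0=r_0<r_1<\dots$ such that $r_{n+1}-r_n$ increases to infinity, and such that $d(x,y)\le e^{-r_n}$ implies $d(fx,fy)\le e^{-n}$ for each of the maps $f$. Put $\varphi(r_n)=n$ and interpolate linearly.
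\end{proof}

\noindent{\bf Proof of Corollary \ref{Cor}.}
Part (1) combines Theorems \ref{Thm1}(1) and \ref{Thm2}. Part (2) follows from these theorems, because H\"older exponents can always be decreased. For (3), apply both theorems with $\varphi(t)=\alpha t$ and with a gauge $\psi$ of slope 0, provided by Lemma \ref{slow} for the relevant inverse maps.\qed

\begin{remark}\label{recover}
{\rm Theorem 1.1 of \cite{MS} is stated for graphs of groups with finite edge groups and arbitrary hyperbolic vertex groups. It assumes that the boundaries of the nonelementary vertex groups represent the same set of homeomorphism types. Such a splitting can be refined to a terminal one by splitting its vertex groups. By Lemma \ref{components}, the factor boundaries are then, up to translation, the nondegenerate components of the limit sets of the original nonelementary vertex groups. So if these limit sets match with some type, then so do the factors. In particular, Lemma \ref{slow} and Theorem \ref{Thm1}(1) give the theorem of \cite{MS}.}
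\end{remark}

\section{The critical exponent.}

In this section we prove Theorem \ref{Thm3}. For self-similar Cantor sets, arithmetic obstructions to bi-Lipschitz equivalence were found in \cite{CP,FM}, and obstructions to Lipschitz surjections in \cite{BK}. From \cite{CP,FM} we take the idea of following a ratio of measures towards its extremal value. We make it quantitative by means of Liouville's inequality, in the following form. For fixed algebraic numbers $z,\theta$ there is a constant $C$ such that any polynomial $R$ with integer coefficients, of degree at most $D\geq1$, whose coefficients have absolute values summing to at most $H$, satisfies
\begin{equation}\label{liouville}
R(z,\theta)=0\qquad\text{or}\qquad|R(z,\theta)|\ge(He^D)^{-C}.
\end{equation}
To see this, clear the denominators of $z$ and $\theta$ and take the norm.

\medskip
\noindent\textbf{The two metrics.} Fix a finite generating set of $A$. Let $\sigma(n)$ be the number of elements of length $n$, and let $\Sigma(\zeta)=\sum\sigma(n)\zeta^n$. This series is a rational function over $\bbQ$ \cite[Chapter 9]{GH}. Its radius of convergence $\zeta_0$ is less than 1 and is a pole, and $\sigma(n)\ge\zeta_0^{-n}$ by submultiplicativity. Hence there is $z\in(0,\zeta_0)$ with $4z\Sigma(z)=1+z$, and $z$ is algebraic. Choose an algebraic number $\theta_1\notin\bbQ(z)$ close to $z$, and define $\theta_2\in(0,1)$ by
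\begin{equation}\label{balance}
\frac{2\theta_1}{1+\theta_1}+\frac{2\theta_2}{1+\theta_2}=\frac{4z}{1+z}=\frac1{\Sigma(z)}.
\end{equation}
Then $\theta_2$ is also algebraic and lies outside $\bbQ(z)$.

Add free generators $a_1,a_2$ of $F_2$ to the generators of $A$. We put two metrics on the resulting Cayley graph of $G$. In the first, all edges have length 1. In the second, the edges labelled $a_i$ are instead given the length $l_i$ defined by $z^{l_i}=\theta_i$. We write $|g|$ and $|g|'$ for the distances from $1$ to $g$, and $(x|y)$ and $(x|y)'$ for the Gromov products at $1$. Let $d$ and $d'$ be associated visual metrics with a common parameter $\lambda$. They are comparable on $\partial A$.

By the formula for the growth series of a free product, the reciprocal of $\sum_g\zeta^{|g|'}$ is
$$\frac1{\Sigma(\zeta)}-\sum_{i=1}^2\frac{2\zeta^{l_i}}{1+\zeta^{l_i}},$$
as long as this expression is positive. The same formula with $l_i=1$ applies to the first metric. By \eqref{balance}, both series converge exactly for $\zeta<z$. By \cite{Co}, both $d$ and $d'$ have Hausdorff dimension $\log(1/z)/\log\lambda$.

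\medskip
\noindent\textbf{The two measures.} Call $g\in G$ a {\it gate} if its normal form ends with a letter $a_i^{\pm1}$. The corresponding edge separates the Cayley graph, and we let $K_g$ be the set of boundary points beyond this edge. Put also $K_1=\partial G$. Then $K_g$ is the disjoint union of $g\partial A$ and the {\it children} $K_{gwa}$. Here $w\in A$ and $a\in\{a_1^{\pm1},a_2^{\pm1}\}$, except that $a$ must not cancel the last letter of $g$ when $w=1$. For a gate $g$ ending with $a_i^{\pm1}$, put
$$\mu(K_g)=\frac{z^{|g|}}{1+z},\qquad\nu(K_g)=\frac{z^{|g|'}}{1+\theta_i},$$
and give $K_1$ mass 1. By \eqref{balance}, the mass of each $K_g$ is the sum of the masses of its children. These formulas therefore define probability measures $\mu$ and $\nu$ on $\partial G$.

\medskip
\noindent{\bf Proof of Theorem \ref{Thm3}.}
A surjection as in the theorem satisfies
\begin{equation}\label{logmap}
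(fx|fy)'\ge(x|y)-q\log(2+(x|y))-C,
\end{equation}
where $q=p/\log\lambda$. We may assume that $0<q\le1$. We will bound $q$ from below by a positive constant independent of $f$.

For $V=K_g$, put $\rho(V)=\mu(f^{-1}V)/\nu(V)$. The children $V_j$ of $V$ satisfy
\begin{equation}\label{super}
\sum_j\frac{\nu(V_j)}{\nu(V)}\big(\rho(V_j)-\rho(V)\big)\le0.
\end{equation}
Let $N$ be large, depending on $f$ and $q$, and put $v=2q\log N$. The implicit constants below do not depend on $f$, $q$ or $N$.

\medskip
\noindent{\it Claim. If $g$ is a gate with $|g|'\le N$ and $\rho(K_g)\le1$, then $K_g$ has a child $K_{g_1}$ with $|g_1|'\le|g|'+O(v)$ and $\rho(K_{g_1})\le\rho(K_g)-e^{-O(v)}$.}

\medskip
Put $V=K_g$ and $V'=K_{ga}$, where $a=a_i^{\pm1}$ is the last letter of $g$. Then $\nu(V')=\theta_i\nu(V)$. Put $T=\lceil|g|'+v\rceil$. For each $k$ which is a gate or the identity and has $|k|\le T$, let $E_k$ be $K_k$ with all its children $K_{k'}$ satisfying $|k'|\le T$ removed. The sets $E_k$ partition $\partial G$, and $\mu(E_k)\gtrsim z^T\sigma(T-|k|)$.

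Every point of $E_k$ has Gromov product at least $T-O(1)$ with a point of the connected set $k\partial A$. By \eqref{logmap} and the choice of $v$, two points with Gromov product at least $T-O(1)$ cannot have their images separated by $V$ or by $V'$. It follows that $f^{-1}V$ and $f^{-1}V'$ are unions of sets $E_k$.

Both unions have measure at most $\nu(V)\le z^Te^{O(v)}$. Hence they consist of $e^{O(v)}$ sets $E_k$. Since $\sigma$ grows exponentially, each of these sets has $T-|k|=O(v)$. For such $k$, the number $(1+z)\mu(E_k)$ is a sum of $e^{O(v)}$ terms $\pm z^n$ with $|n-T|=O(v)$. Consequently
$$(1+z)\big(\mu(f^{-1}V')-\theta_i\,\mu(f^{-1}V)\big)=z^{T-D}R(z,\theta_i),$$
where $D=O(v)$ and $R$ is an integer polynomial of degree $O(v)$, whose coefficients have absolute values summing to $e^{O(v)}$. This number is not 0. Indeed, both measures lie in $\bbQ(z)$, the second is positive because $f$ is onto, and $\theta_i\notin\bbQ(z)$. By \eqref{liouville},
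$$|\rho(V')-\rho(V)|\ge\eta,\qquad\text{where }\eta=e^{-O(v)}.$$

If $\rho(V')<\rho(V)$, we take $K_{g_1}=V'$. Otherwise $V'$ contributes at least $\theta_i\eta$ to the sum in \eqref{super}. Since $z<\zeta_0$, the total relative $\nu$-measure of the children $K_{gwa'}$ with $|w|>r$ decays exponentially in $r$. For some $r=O(v)$ it is at most $\theta_i\eta/4$. As $\rho(V)\le1$, these children contribute at least $-\theta_i\eta/4$ to the sum. So one of the remaining children has $\rho\le\rho(V)-\theta_i\eta/2$. This proves the claim.

\medskip
By \eqref{super} for $V=K_1$, some gate $g$ has $\rho(K_g)\le1$. We fix it before choosing $N$. Starting from $g$, we can apply the claim $\gtrsim N/v$ times in succession. Since $\rho\ge0$, we obtain $N\lesssim v\,e^{O(v)}\lesssim N^{O(q)}\log N$ for all large $N$. This is impossible when $q$ is below a fixed positive constant, and the theorem follows.\qed

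\end{document}
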